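\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Scr}[1]{\mathscr{#1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\bPic}{\mathbf{Pic}}

\begin{document}

\title{Firm bimodules, symmetrically graded rings,\\ and a long exact sequence of groups}
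\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ be a ring graded by a group $G$ with $\Delta_x\Delta_{x^{-1}}\Delta_x=\Delta_x$ for all $x\in G$. We attach to $\Delta$ an infinite exact sequence of groups, with no assumption on units. Its first seven terms specialize to the Chase--Harrison--Rosenberg type sequences of Miyashita, of El Kaoutit and G\'omez-Torrecillas, and of Dokuchaev and Rocha. The sequence also exists for every homomorphism from $G$ to the Picard group of a firm ring, whether or not it comes from a crossed product. For strongly graded rings whose neutral component has a given connected centroid, we determine all the possibilities for the sequence from its fourth term on.
\end{abstract}

\section*{Introduction}

A Galois extension $K/k$ of commutative rings with finite group $G$ gives rise to the exact sequence
\begin{multline*}
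1\to H^1(G,\U(K))\to \Pic(k)\to \Pic(K)^G\to H^2(G,\U(K))\to \mathrm{Br}(K/k)\\
\to H^1(G,\Pic(K))\to H^3(G,\U(K))
\end{multline*}
of Chase, Harrison and Rosenberg \cite{CHR}. Kanzaki \cite{Ka} proved it again by means of generalized crossed products. Miyashita \cite[Theorem 2.12]{Mi} then obtained a version for every strongly $G$-graded ring whose neutral component $R$ has an identity. The relative Brauer group is replaced there by a group $\Scr{B}(\Theta/R)$ of classes of crossed products.

Miyashita's theorem has been extended in several directions. El Kaoutit and G\'omez-Torrecillas \cite[Theorem 4.12]{EG} weakened the identity to a set of local units. Dokuchaev and Rocha \cite{DR}, after the commutative case \cite{DPPR}, kept the identity and allowed partial crossed products whose ideals are generated by central idempotents. Antony and Ginosar \cite{AG} recently found a sequence of monoids in which $R$ varies among unital algebras with a given centre. All these sequences end at $H^3$, and all need units of some kind. For commutative rings, infinite sequences are due to Villamayor and Zelinsky \cite{VZ} and to Hattori \cite{Ha}; see also \cite{Ta,Ul}.

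In this paper we remove the assumptions on units and continue the noncommutative sequence indefinitely. The result (Theorem \ref{thm:main}) reads
\begin{multline*}
1\to H^1_\Theta(G,\U)\to \Scr{P}(\Theta/R)\to \bPic_\Z(R)^G\to H^2_\Theta(G,\U)\to \Scr{B}(\Theta/R)\to \overline{H}^1_\Theta(G,\Pic)\\
\to H^3_\Theta(G,\U)\to \HH^3_\Theta(G)\to H^2_\Theta(G,\Pic)\to H^4_\Theta(G,\U)\to \HH^4_\Theta(G)\to\cdots .
\end{multline*}
It applies to every \emph{symmetrically graded} ring, that is, every graded ring with $\Delta_x\Delta_{x^{-1}}\Delta_x=\Delta_x$ for all $x$. This class contains all strongly graded rings, all crossed products by twisted partial actions \cite{DES}, and all Leavitt path algebras with their standard gradings \cite{NO}. It contains in particular the rings of \cite{EG} and of \cite{DR}. The theorem also applies to an arbitrary homomorphism $G\to\bPic(R)$, so that the ambient ring extension of \cite{EG} is not needed.

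The main difficulty lies in the coefficients. When the ideals $\Delta_x\Delta_{x^{-1}}$ are merely idempotent, they and their centroids do not determine even the first term (Example \ref{ex:coeff}). We use instead the endomorphism rings of the bimodules $\Delta_{x_1}\otimes_R\cdots\otimes_R\Delta_{x_n}$. Multiplication between these bimodules is in general neither injective nor surjective. The key fact (Proposition \ref{prop:sym}) is that endomorphisms nevertheless lift uniquely along it.

We also prove a converse. Miyashita observed that his sequence is ``almost reduced'' to the one attached to the centre of $R$. In our setting the difference, from the fourth term on, is a single subgroup $N$ of the Hattori group $\HH^2$, with $\Scr{B}(\Theta/R)=\HH^2/N$. Theorem \ref{thm:conv} shows that over a connected commutative ring every subgroup $N$ occurs.

Several tools are borrowed. The groups $\Scr{C}$, $\Scr{B}$, $\overline{H}^1$ and the map $\Scr{L}$ are modelled on \cite{Mi,EG}, and our cochains on those of Davydov \cite{Da}. The groups $\HH^n$ are built by the mapping cone method of Hattori and Takeuchi \cite{Ha,Ta}.

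Section \ref{sec:1} contains four lemmas on bimodules. Section \ref{sec:2} introduces factor systems and shows that symmetrically graded rings provide them. In Section \ref{sec:3} we compute the group $\Scr{C}(\Theta/R)$. The exact sequence is assembled in Section \ref{sec:4}, and the converse is proved in Section \ref{sec:5}.

\medskip
\noindent\textbf{Notations and basic notions:}
\smallskip

Rings are associative and need not have an identity. The commutative rings used as coefficients, and their homomorphisms, are unital. For such a ring $K$, the group of units is $\U(K)$ and the group of invertible modules is $\Pic(K)$.

Unadorned $\otimes$ is over $R$, and unadorned $\Hom$ and $\End$ refer to $R$-bimodule maps. A bimodule $M$ is \emph{firm} if $R\otimes M\to M$ and $M\otimes R\to M$ are bijective, and $R$ is firm if it is so as a bimodule. Rings with local units are firm, and their firm bimodules are the unital ones. From now on $R$ is firm; Remark \ref{rem:cover} explains how to reduce to this case. Firm bimodules form a monoidal category with unit $R$, whose group of classes of invertible objects is $\bPic(R)$. The \emph{centroid} $\Z=\End(R)$ is commutative, since $zz'(rs)=z(r)z'(s)=z'z(rs)$. We write $M\sim N$, and call $M$ and $N$ \emph{similar}, if each is a direct summand of a finite power of the other.

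\section{Similar firm bimodules and invertible submodules.}\label{sec:1}

Throughout this section $M$ is a firm bimodule such that $K=\End(M)$ is commutative. The first lemma is a form of Hirata's description of similar bimodules \cite{Hi}.

\begin{lemma}\label{lem:sim}
A bimodule $N$ satisfies $N\sim M$ and has $\End(N)$ commutative if and only if $N\cong L\otimes_KM$ for an invertible $K$-module $L$. In this case $L$ is unique up to isomorphism, and the resulting map $K\to\End(N)$ is an isomorphism independent of all choices.
\end{lemma}
\begin{proof}
By additivity, $-\otimes_KM$ is fully faithful on finitely generated projective $K$-modules. Its essential image consists of the summands of the finite powers of $M$, as these are given by idempotent matrices over $K$. Hence $L\otimes_KM\sim M$ exactly when $L$ has positive rank everywhere. The ring $\End(L\otimes_KM)=\End_K(L)$ is commutative exactly when the rank is everywhere at most one. Finally, every isomorphism $L\otimes_KM\cong L'\otimes_KM$ comes from an isomorphism $L\cong L'$, so it is $K$-linear.
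\end{proof}

Call a map $f:M\to M'$ \emph{principal} if $K\to\Hom(M,M')$, $z\mapsto fz$, is bijective. The principal maps $M\to M'$ are then the maps $fu$ with $u\in\U(K)$. If $K'=\End(M')$ is also commutative, the equation
\begin{equation}\label{eq:rho}
zf=f\rho(z)\qquad(z\in K')
\end{equation}
defines a ring homomorphism $\rho:K'\to K$. It does not depend on $f$, because $K$ is commutative.

\begin{lemma}\label{lem:hom}
In this situation, let $L$ and $L'$ be invertible modules over $K$ and $K'$, respectively. Then
$$\Hom_K(L,L'\otimes_{K'}K)\longrightarrow\Hom(L\otimes_KM,\,L'\otimes_{K'}M'),\qquad m\longmapsto(1\otimes f)(m\otimes1),$$
is a $K$-linear bijection, under which isomorphisms correspond to principal maps.
\end{lemma}
\begin{proof}
The map is natural and additive in the finitely generated projective modules $L$ and $L'$, and it is bijective for $L=K$, $L'=K'$. So it is always bijective. The free generators of the left hand side are the isomorphisms.
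\end{proof}

We shall represent invertible modules by submodules of the Nagata ring $K(t)$. This is the localization of $K[t]$ at the polynomials whose coefficients generate the unit ideal. It contains $K$ and is functorial for all homomorphisms of commutative rings. Put $\A(K)=\U(K(t))$, and let $\I(K)$ be the group of $K$-submodules $L\subseteq K(t)$ such that $LL'=K$ for some submodule $L'$. For $u\in\A(K)$ write $(u)=uK$.

Suppose that $1=\sum a_ib_i$ with $a_i\in L$, $b_i\in L'$. Then the $a_i,b_i$ form a dual basis of $L$, and every $K$-linear map $g:L\to K(t)$ is multiplication by a unique element, namely $\sum g(a_i)b_i$. So $L$ is an invertible module, and the isomorphisms $L\to L_1$ between members of $\I(K)$ are the $u\in\A(K)$ with $uL=L_1$. A surjection of invertible modules is bijective. Therefore products in $\I(K)$ are tensor products, and the map $\I(K)\to\I(K_1)$ induced by a homomorphism $K\to K_1$ is extension of scalars.

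The next lemma is a known property of $K(t)$ (cf.\ \cite{MW}).

\begin{lemma}\label{lem:nagata}
The sequence $1\to\U(K)\to\A(K)\to\I(K)\to\Pic(K)\to1$ is exact and natural in the commutative ring $K$.
\end{lemma}
\begin{proof}
Only surjectivity remains to be shown. Let $L$ be invertible, with dual basis $(l_i,f_i)_{0\le i\le n}$. For $l\in L$ and $f\in L^*$ put $\varphi(l)=\sum f_i(l)t^i$ and $\psi(f)=\sum f(l_j)t^j$. As $L$ has rank one, $f_i(l)f(l_j)=f(l)f_i(l_j)$. Thus
$$\varphi(l)\psi(f)=f(l)h,\qquad\text{where } h=\sum f_i(l_j)t^{i+j}.$$
Given a maximal ideal $\mathfrak m$, choose $l,f$ with $f(l)\notin\mathfrak m$. Then $\varphi(l)$ and $\psi(f)$ are nonzero modulo $\mathfrak m$, and so is $h$. Hence $h\in\A(K)$ and $\varphi(L)\cdot h^{-1}\psi(L^*)=K$. So $\varphi(L)\in\I(K)$, and the surjection $L\to\varphi(L)$ is an isomorphism.
\end{proof}

The last lemma is our substitute for local units. Its proof resembles the usual lifting argument for central extensions of perfect groups.

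\begin{lemma}\label{lem:lift}
Let $I,J$ be ideals of $R$, and let $M_1,M_2$ be bimodules with $IM_1=M_1$ and $M_2J=M_2$. Let $\varphi:N\to N'$ be a bimodule map with
$$I\,\Ker\varphi=0=(\Ker\varphi)J,\qquad IN'\subseteq\Img\varphi.$$
Then composition with $\varphi$ is a bijection $\Hom(M_1\otimes M_2,N)\to\Hom(M_1\otimes M_2,N')$.
\end{lemma}
\begin{proof}
Since $I(M_1\otimes M_2)=M_1\otimes M_2$, every map from $M_1\otimes M_2$ to $\Ker\varphi$ is zero. This gives injectivity. For the same reason, every $g:M_1\otimes M_2\to N'$ takes its values in $\Img\varphi$. Let $\tilde g(a,b)$ be any preimage of $g(a\otimes b)$. For $i\in I$ and $j\in J$, the elements $i\tilde g(a,b)$ and $\tilde g(a,b)j$ do not depend on the choice. Given $m_1=\sum_s i_sa_s$ and $m_2=\sum_t b_tj_t$, put
$$h(m_1,m_2)=\sum_s i_s\,\tilde g(a_s,m_2)=\sum_{s,t}i_s\,\tilde g(a_s,b_t)\,j_t=\sum_t\tilde g(m_1,b_t)\,j_t .$$
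The first expression does not involve the decomposition of $m_2$, and the last does not involve that of $m_1$. So $h$ is well defined. The first expression shows that $h$ is balanced and right linear in $m_2$, and the last that it is left linear in $m_1$. Thus $h$ defines a bimodule map, and $\varphi h=g$.
\end{proof}

\section{Factor systems and crossed products without units.}\label{sec:2}

Let $G$ be a group and $\{\Theta_x\}_{x\in G}$ a family of firm bimodules. For a word $w=(x_1,\dots,x_n)\in G^n$ put
$$|w|=x_1\cdots x_n,\qquad \Theta_w=\Theta_{x_1}\otimes\cdots\otimes\Theta_{x_n},\qquad \Z_w=\End(\Theta_w).$$
For the empty word, $\Theta_\emptyset=R$ and $\Z_\emptyset=\Z$. Given maps $\F_{x,y}:\Theta_x\otimes\Theta_y\to\Theta_{xy}$, a \emph{contraction} is a map $1\otimes\F_{x,y}\otimes1:\Theta_{(u,x,y,v)}\to\Theta_{(u,xy,v)}$, where $u$ and $v$ are words.

\begin{definition}
The family $\Theta=(\Theta_x,\F_{x,y})$ is a \emph{factor system} if $\Theta_1\cong R$ and
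\begin{enumerate}
\item[(F1)] all the rings $\Z_w$ are commutative;
\item[(F2)] every composite of contractions is principal.
\end{enumerate}
It is \emph{associative} if $\F_{xy,z}(\F_{x,y}\otimes1)=\F_{x,yz}(1\otimes\F_{y,z})$ for all $x,y,z$. An isomorphism of factor systems is a family of bimodule isomorphisms compatible with the maps $\F_{x,y}$.
\end{definition}

No unit axiom is required. Indeed, $\F_{1,1}$ is an isomorphism, so we may identify $\Theta_1$ with $R$ in such a way that $\F_{1,1}$ is the multiplication. Then $\F_{1,x}$ is the module action times a unit $v$. Associativity at $(1,1,x)$ gives $v^2=v$, so $v=1$, and the same argument applies to $\F_{x,1}$. Thus an associative factor system defines a graded ring $\Delta(\Theta)=\bigoplus_x\Theta_x$ with neutral component $R$. Isomorphisms of such systems are the graded ring isomorphisms that fix $R$.

\begin{example}\label{ex:pic}
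Let $G\to\bPic(R)$, $x\mapsto[\Theta_x]$, be a homomorphism, and choose arbitrary isomorphisms $\F_{x,y}$. Since $-\otimes\Theta_w$ is an equivalence, $z\mapsto z\otimes1$ identifies $\Z$ with $\Z_w$. All contractions are isomorphisms, so $\Theta$ is a factor system.
\end{example}

\begin{proposition}\label{prop:sym}
Let $\Delta=\bigoplus_x\Theta_x$ be a symmetrically graded ring whose components are firm bimodules over $R=\Theta_1$. Then the multiplication of $\Delta$ makes $\Theta$ an associative factor system.
\end{proposition}
\begin{proof}
Let $\mu:\Theta_w\to\Theta_{|w|}$ be the multiplication. Consider the ideals
$$D_x=\Theta_x\Theta_{x^{-1}},\qquad I_w=\mu(\Theta_w)\Theta_{|w|^{-1}},\qquad J_w=\Theta_{|w|^{-1}}\mu(\Theta_w)$$
of $R$. We first claim that
\begin{equation}\label{eq:morita}
(\mu(m)q)\,m'=m\,(q\mu(m'))\qquad(m,m'\in\Theta_w,\ q\in\Theta_{|w|^{-1}}).
\end{equation}
This is clear for words of length at most one. If $w=(x,v)$, $m=a\otimes n$ and $m'=a'\otimes n'$, then $qa'\in\Theta_{|v|^{-1}}$, and induction gives
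$$a\mu(n)qa'\otimes n'=a\otimes(\mu(n)qa')n'=a\otimes n(qa'\mu(n')).$$

Next we claim that
\begin{equation}\label{eq:support}
I_w\Theta_w=\Theta_w=\Theta_wJ_w.
\end{equation}
We have $\Theta_xD_y\subseteq\Theta_{xy}\Theta_{y^{-1}}=D_{xy}\Theta_{xy}\Theta_{y^{-1}}\subseteq D_{xy}\Theta_x$. By induction on the length, $D_{|w|}\Theta_w=\Theta_w$. Symmetrically $\Theta_wD_{|w|^{-1}}=\Theta_w$, whence $\mu(\Theta_w)=I_w\Theta_{|w|}$. For $w=(x,v)$ it follows that
$$\Theta_xI_v=\mu(\Theta_w)\Theta_{|v|^{-1}}=I_w\Theta_{|w|}\Theta_{|v|^{-1}}\subseteq I_w\Theta_x .$$
A second induction gives $I_w\Theta_w=\Theta_w$, and \eqref{eq:morita} gives the other equality in \eqref{eq:support}.

(F1). By \eqref{eq:support}, $\Theta_w$ is spanned by the elements $s=(\mu(m)q)m'$. For $f,g\in\Z_w$, repeated use of \eqref{eq:morita} gives
\begin{align*}
fg(s)&=f\big(m\,(q\mu(gm'))\big)=f(m)\,(q\mu(gm')),\\
gf(s)&=g\big((\mu(fm)q)\,m'\big)=(\mu(fm)q)\,g(m')=f(m)\,(q\mu(gm')).
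\end{align*}

(F2). Put $a=(u,x)$ and $b=(y,v)$, and let $\varphi:\Theta_a\otimes\Theta_b\to\Theta_{(u,xy)}\otimes\Theta_v$ be the contraction. Fix $m=m_1\otimes m_2\in\Theta_u\otimes\Theta_x$ and $q\in\Theta_{|a|^{-1}}$, and set $r=\mu(m)q$. Define an additive map
$$\psi:\Theta_{(u,xy)}\otimes\Theta_v\longrightarrow\Theta_a\otimes\Theta_y\otimes\Theta_v,\qquad k\otimes n\longmapsto m\otimes q\mu(k)\otimes n .$$
Applying \eqref{eq:morita} to the words $a$ and $u$, respectively, we get
\begin{align*}
\psi\varphi(m'\otimes c\otimes n)&=m(q\mu(m'))\otimes c\otimes n=r\,m'\otimes c\otimes n,\\
\varphi\psi(k_1\otimes k_2\otimes n)&=m_1(m_2q\mu(k_1))\otimes k_2\otimes n=r\,k_1\otimes k_2\otimes n,
\end{align*}
for $m'\in\Theta_a$, $c\in\Theta_y$, $k_1\in\Theta_u$ and $k_2\in\Theta_{xy}$. The elements $r$ span $I_a$, so $I_a$ annihilates the kernel and the cokernel of $\varphi$ on the left. Symmetrically, $J_b$ annihilates the kernel on the right.

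Now let $w$ be a word from which $(a,b)$ is obtained by contractions. Then $w=(w_1,w_2)$, where $w_1$ contracts to $a$ and $w_2$ to $b$. Hence $I_{w_1}\subseteq I_a$ and $J_{w_2}\subseteq J_b$. By \eqref{eq:support}, $I_a\Theta_{w_1}=\Theta_{w_1}$ and $\Theta_{w_2}J_b=\Theta_{w_2}$. Lemma \ref{lem:lift} shows that $\Hom(\Theta_w,\varphi)$ is bijective. Applying this to each step of a composite of contractions starting at $\Theta_w$ proves (F2).
\end{proof}

\begin{remark}\label{rem:cover}
Let $\Delta$ be any symmetrically graded ring. Then $R_0=\Delta_1$ is idempotent and $R_0\Delta_x=\Delta_x=\Delta_xR_0$. Its \emph{firm cover} is the symmetrically graded ring $R_0\otimes_{R_0}\Delta\otimes_{R_0}R_0$, with product
$$(r\otimes a\otimes s)(r'\otimes b\otimes s')=r\otimes asr'b\otimes s'.$$
It satisfies the hypothesis of Proposition \ref{prop:sym}. Indeed, if $R_0M=M$, the kernel $N$ of $R_0\otimes_{R_0}M\to M$ has $R_0N=0$. So $R_0\otimes_{R_0}N=0$, and $R_0\otimes_{R_0}M$ is firm on the left. The same holds on the right. The components of the cover are therefore firm over $R_0$. They are firm over its neutral component too, since this acts through a surjection onto $R_0$.

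By the factor system of $\Delta$ we mean that of its firm cover. The cover is $\Delta$ itself whenever the components are firm, for instance if $R_0$ has local units.
\end{remark}

Let $\Theta$ be a factor system and $w\in G^{n+1}$. Let $\partial_0w$ and $\partial_{n+1}w$ be obtained by deleting the first and the last letter, and $\partial_iw$, for $1\le i\le n$, by multiplying $x_i$ and $x_{i+1}$. Define ring homomorphisms $d^i:\Z_{\partial_iw}\to\Z_w$ as follows: $d^0z=1\otimes z$, $d^{n+1}z=z\otimes1$, and the other $d^i$ are the maps $\rho$ attached by \eqref{eq:rho} to the contractions.

These maps satisfy the cosimplicial identities $d^jd^i=d^id^{j-1}$ for $i<j$. For two inner maps, both sides are the map $\rho$ of a composite of two contractions, and $\rho$ is independent of the principal map chosen. The remaining identities follow from the functoriality of $\otimes$, applied to \eqref{eq:rho} where needed. Hence every functor $T$ from commutative rings to abelian groups gives a complex
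$$C^n(T)=\prod_{w\in G^n}T(\Z_w),\qquad \delta=\prod_i(d^i)^{(-1)^i}.$$
We denote its cocycles by $Z^n(T)$ and its cohomology by $H^n_\Theta(G,T)$.

By (F2) there is a unique $\omega=\omega^\Theta\in C^3(\U)$, the \emph{associator}, such that
$$\F_{xy,z}(\F_{x,y}\otimes1)=\F_{x,yz}(1\otimes\F_{y,z})\,\omega_{x,y,z}.$$
Comparing the bracketings $((xy)z)t$ and $x(y(zt))$ along the two sides of the pentagon gives $d^0\omega\,d^2\omega\,d^4\omega=d^1\omega\,d^3\omega$. So $\omega\in Z^3(\U)$. Its class need not be trivial: Example \ref{ex:pic} includes the normal simple algebras, with their Teichm\"uller classes \cite{EM}.

\begin{example}\label{ex:coeff}
Let $k\subsetneq E$ be fields and $V$ a $k$-subspace of $E$. Put
$$\widehat R=\begin{pmatrix}k&E&E\\0&E&E\\0&0&k\end{pmatrix},\qquad \widehat I=\widehat Re_{22}\widehat R=\begin{pmatrix}0&E&E\\0&E&E\\0&0&0\end{pmatrix}.$$
Let $\Delta(V)$ be the quotient of $\widehat R\oplus\bigoplus_{n\ne0}\widehat It^n\subseteq\widehat R[t,t^{-1}]$ by the ideal $Ee_{13}\oplus\bigoplus_{n\neq0}Ve_{13}t^n$. It is a unital symmetrically $\mathbb Z$-graded ring. Neither $R=\widehat R/Ee_{13}$ nor the ideals $D_n=Re_{22}R$ ($n\neq0$) depend on $V$. These ideals have centroid $E$, on which the group acts trivially.

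For $n\ne0$ the bimodule $\Theta_n$ is generated by $e_{22}t^n$, so $\Z_n=\{\lambda\in E\mid\lambda V\subseteq V\}$. The graded automorphisms fixing $R$ are given by $e_{22}t^n\mapsto\lambda^ne_{22}t^n$ with $\lambda\in\U(E)$ and $\lambda V=V$. Conjugation by $\U(\Z)=\U(k)$ is trivial. So this automorphism group is the first term of our sequence (see the proof of Proposition \ref{prop:first}). It is $\U(E)$ for $V=0$, but $\U(k)$ for $V=k$.

Some condition on the grading is also necessary. For $k\oplus W$ with $W^2=0$ and $W$ in a nontrivial degree, the same automorphism group is $GL(W)$, which is not abelian if $\dim W\ge2$.
\end{example}

\section{An abelian group of factor systems.}\label{sec:3}

Fix a factor system $\Theta$, with associator $\omega$. For $L\in C^1(\I)$ and $w=(x_1,\dots,x_n)$, let $L_w\in\I(\Z_w)$ be the product of the images of the $L_{x_i}$ under the maps $z\mapsto1\otimes z\otimes1$. Reordering the factors gives a canonical isomorphism
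\begin{equation}\label{eq:reorder}
(L_{x_1}\otimes_{\Z_{x_1}}\Theta_{x_1})\otimes\cdots\otimes(L_{x_n}\otimes_{\Z_{x_n}}\Theta_{x_n})\cong L_w\otimes_{\Z_w}\Theta_w.
\end{equation}

A factor system $\Gamma$ is \emph{similar} to $\Theta$ if $\Gamma_x\sim\Theta_x$ for all $x$. Then $\Gamma_w\sim\Theta_w$, and we identify $\End(\Gamma_w)$ with $\Z_w$ by Lemma \ref{lem:sim}. Let $\Scr{C}(\Theta/R)$ be the set of isomorphism classes of factor systems $\Gamma$ similar to $\Theta$ with $\omega^\Gamma=\omega$. Let $\Scr{C}_0(\Theta/R)$ be the subset where $\Gamma_x\cong\Theta_x$ for all $x$.

Consider the complex
$$M^n=C^n(\A)\times C^{n-1}(\I),\qquad D(u,L)=\big(\delta u,\ ((u)\,\delta L)^{-1}\big),$$
where $C^{-1}=1$, and denote its cohomology by $\HH^n_\Theta(G)$.

Suppose that $(u,L)\in M^2$ satisfies $(u)\,\delta L=1$. This says that multiplication by $u_{x,y}$ is an isomorphism from $L_{(x,y)}$ to $d^1L_{xy}$. By Lemma \ref{lem:hom} and \eqref{eq:reorder}, this isomorphism and $\F_{x,y}$ give a principal map
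$$(L_x\otimes_{\Z_x}\Theta_x)\otimes(L_y\otimes_{\Z_y}\Theta_y)\longrightarrow L_{xy}\otimes_{\Z_{xy}}\Theta_{xy}.$$
We denote the resulting family of bimodules and maps by $(u,L)*\Theta$.

\begin{lemma}\label{lem:twist}
Keep this notation.
\begin{enumerate}
\item[(i)] $(u,L)*\Theta$ is a factor system similar to $\Theta$. It has the same maps $d^i$, and its associator is $\omega\,(\delta u)^{-1}$.
\item[(ii)] Every factor system similar to $\Theta$ is isomorphic to one of this form.
\item[(iii)] The isomorphisms $(u,L)*\Theta\to(u',L')*\Theta$ correspond bijectively to the $v\in C^1(\A)$ with $L'=(v)L$ and $u'=u\,(\delta v)^{-1}$.
\item[(iv)] $(u',L')*((u,L)*\Theta)\cong(uu',LL')*\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $a\star f$ for the map of Lemma \ref{lem:hom} attached to a principal map $f$ and to multiplication by a unit $a$ of the Nagata ring. For identity maps and composites of contractions $f,f'$, the definition gives
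$$(a'\star f')(a\star f)=(\rho(a')a)\star(f'f),\qquad (a\star f)\otimes(a'\star f')=(aa')\star(f\otimes f').$$
In the second formula, $a$ and $a'$ are mapped to the ring of the concatenated word. Also $a\star(fz)=(az)\star f$ for a unit $z$ of the endomorphism ring of the source.

(i) The condition at $(1,1)$ shows that $L_1$ is free, so the neutral component is isomorphic to $R$. Property (F1) follows from \eqref{eq:reorder}. Every composite of contractions has the form $a\star f$, so it is principal and induces the same $\rho$ as $f$. The outer maps $d^i$ agree by \eqref{eq:reorder}. With $f=\F_{x,yz}(1\otimes\F_{y,z})$, the two triple products are $(d^1u\,d^3u\,\omega)\star f$ and $(d^0u\,d^2u)\star f$. Their ratio is $\omega(\delta u)^{-1}$.

(ii) Lemmas \ref{lem:sim} and \ref{lem:nagata} give $\Gamma_x\cong L_x\otimes_{\Z_x}\Theta_x$. By Lemma \ref{lem:hom}, the principal map $\F^\Gamma_{x,y}$ has the form $u_{x,y}\star\F_{x,y}$.

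(iii) The isomorphisms of the components are the $v_x\star1$ with $v_xL_x=L'_x$. They respect the products if and only if $d^1v\cdot u=u'\cdot d^2v\,d^0v$.

(iv) Use $L'_x\otimes_{\Z_x}L_x\cong L_xL'_x$, under which $u'\star(u\star\F)=(uu')\star\F$.
\end{proof}

\begin{proposition}\label{prop:C}
The rule $c\mapsto[c*\Theta]$ induces a bijection
$$Z^2(M)/D\big(C^1(\A)\times1\big)\longrightarrow\Scr{C}(\Theta/R),$$
which makes $\Scr{C}(\Theta/R)$ an abelian group. The homomorphism $\zeta:\Scr{C}(\Theta/R)\to Z^1(\Pic)$, $[(u,L)*\Theta]\mapsto[L]$, has kernel $\Scr{C}_0(\Theta/R)$, and $\Scr{C}_0(\Theta/R)\cong H^2_\Theta(G,\U)$.
\end{proposition}
\begin{proof}
A pair $(u,L)$ is a cocycle exactly when $(u)\delta L=1$ and $\delta u=1$. So the bijection follows from Lemma \ref{lem:twist}(i)--(iii). By Lemma \ref{lem:sim}, $\Ker\zeta=\Scr{C}_0(\Theta/R)$. A class in this kernel has a representative $(u,1)$, and then $u\in Z^2(\U)$. Two such pairs are equivalent precisely when they differ by $\delta v$ with $(v)=1$, that is, with $v\in C^1(\U)$.
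\end{proof}

If $\Theta$ comes from a symmetrically graded ring, then $\Scr{C}(\Theta/R)$ classifies the symmetrically graded rings with neutral component $R$ and components similar to the $\Theta_x$. One direction is Proposition \ref{prop:sym}. For the other, note that $a\star f$ is surjective whenever $f$ is, and apply this to the word $(x,x^{-1},x)$.

An invertible bimodule $P$ gives an additive monoidal autoequivalence $\kappa_P=P\otimes-\otimes P^{-1}$ of the category of firm bimodules. So $\kappa_P\Theta$ is a factor system. Let $\bPic_\Z(R)^{(G)}$ be the set of classes $[P]$ such that, for every word $w$ (the empty one included), there is a $\Z_w$-linear bimodule isomorphism
\begin{equation}\label{eq:adm}
\kappa_P\Theta_w\cong L\otimes_{\Z_w}\Theta_w
\end{equation}
for some invertible $\Z_w$-module $L$. Here $z\in\Z_w$ acts on the left hand side as $\kappa_P(z)$. This set is a subgroup of $\bPic(R)$, because $\kappa_{P\otimes Q}\cong\kappa_P\kappa_Q$ and $\kappa_P$ commutes with $L\otimes_{\Z_w}-$. Let $\bPic_\Z(R)^G$ be its subgroup defined by the further condition that $\kappa_P\Theta_x\cong\Theta_x$ for all $x$.

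\begin{proposition}\label{prop:L}
The map $\Scr{L}:\bPic_\Z(R)^{(G)}\to\Scr{C}(\Theta/R)$, $[P]\mapsto[\kappa_P\Theta]$, is a homomorphism. The bimodules $L\otimes_\Z R$, with $L\in\I(\Z)$, belong to its domain, and $\Scr{L}[L\otimes_\Z R]$ is the class of $D(1,L)$.
\end{proposition}
\begin{proof}
By the linearity in \eqref{eq:adm}, $\kappa_P$ induces the identity on each $\Z_w$. So $\kappa_P\Theta$ has associator $\omega$, and $\kappa_P(c*\Theta)\cong c*\kappa_P\Theta$ for every $c\in Z^2(M)$. If $\kappa_P\Theta\cong c_P*\Theta$ and $\kappa_Q\Theta\cong c_Q*\Theta$, then Lemma \ref{lem:twist}(iv) gives
$$\kappa_{P\otimes Q}\Theta\cong\kappa_P(c_Q*\Theta)\cong c_Q*(c_P*\Theta)\cong(c_Pc_Q)*\Theta .$$

For $P=L\otimes_\Z R$, the functor $\kappa_P$ tensors $\Theta_w$ with $L$ along the left action of $\Z$ and with $L^{-1}$ along the right action. This gives \eqref{eq:adm}. For $w=(x)$ the resulting module is $d^1L\,(d^0L)^{-1}=(\delta L)_x^{-1}$. The products in $\kappa_P\Theta$ are obtained by cancelling $L^{-1}L=\Z$, so $\kappa_P\Theta\cong(1,(\delta L)^{-1})*\Theta$.
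\end{proof}

We define
$$\Scr{B}(\Theta/R)=\Scr{C}(\Theta/R)/\Img\Scr{L},\qquad \overline H^1_\Theta(G,\Pic)=Z^1(\Pic)/\Img(\zeta\Scr{L}).$$
By Propositions \ref{prop:C} and \ref{prop:L}, $\HH^2_\Theta(G)$ is the quotient of $\Scr{C}(\Theta/R)$ by the subgroup of $\Img\Scr{L}$ formed by the classes $\Scr{L}[L\otimes_\Z R]$. The map $\zeta$ sends this subgroup onto the coboundaries, and so induces $\pi:\HH^2_\Theta(G)\to H^1_\Theta(G,\Pic)$. Let $N(\Theta)$ be the image of $\Img\Scr{L}$ in $\HH^2_\Theta(G)$. Then
\begin{equation}\label{eq:N}
\Scr{B}(\Theta/R)=\HH^2_\Theta(G)/N(\Theta),\qquad \overline H^1_\Theta(G,\Pic)=H^1_\Theta(G,\Pic)/\pi(N(\Theta)).
\end{equation}

\section{The long exact sequence.}\label{sec:4}

We keep the factor system $\Theta$ fixed.

\subsection{The first exact sequence.}

Consider the pairs $(P,j)$, where $[P]\in\bPic_\Z(R)^{(G)}$ and $j:\kappa_P\Theta\to\Theta$ is an isomorphism of factor systems. An isomorphism $g:P\to P'$ induces $\kappa_g:\kappa_P\to\kappa_{P'}$, and we identify $(P,j)$ with $(P',j')$ if $j'\kappa_g=j$ for some $g$. The classes form a group $\Scr{P}(\Theta/R)$, with
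$$(P,j)(P',j')=(P\otimes P',\,j\circ\kappa_Pj'),\qquad (P,j)^{-1}=(P^{-1},(\kappa_{P^{-1}}j)^{-1}).$$

\begin{proposition}\label{prop:first}
There is an exact sequence of groups
$$1\to H^1_\Theta(G,\U)\xrightarrow{\Scr{S}_1}\Scr{P}(\Theta/R)\xrightarrow{\Scr{S}_2}\bPic_\Z(R)^G\xrightarrow{\Scr{S}_3}H^2_\Theta(G,\U)\xrightarrow{\Scr{S}_4}\Scr{B}(\Theta/R).$$
\end{proposition}
\begin{proof}
Let $\Scr{S}_2(P,j)=[P]$. Its kernel consists of the classes $(R,j)$ with $j$ an automorphism of $\Theta$. By Lemma \ref{lem:twist}(iii), these automorphisms form the group $Z^1(\U)$. An automorphism $z\in\U(\Z)$ of $R$ induces $\kappa_z=d^1z\,(d^0z)^{-1}=(\delta z)^{-1}$ on $\Theta$. So $j\mapsto(R,j)$ gives an isomorphism $\Scr{S}_1$ from $H^1_\Theta(G,\U)$ onto $\Ker\Scr{S}_2$.

By definition, $\bPic_\Z(R)^G=\Scr{L}^{-1}(\Scr{C}_0(\Theta/R))$. Identify $\Scr{C}_0(\Theta/R)$ with $H^2_\Theta(G,\U)$, and let $\Scr{S}_3$ and $\Scr{S}_4$ be the restrictions of $\Scr{L}$ and of the quotient map. A class $[P]$ lies in $\Ker\Scr{S}_3$ exactly when some $j$ exists, so $\Ker\Scr{S}_3=\Img\Scr{S}_2$. Finally, $\Ker\Scr{S}_4=\Scr{C}_0(\Theta/R)\cap\Img\Scr{L}=\Img\Scr{S}_3$.
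\end{proof}

\subsection{The second exact sequence.}

\begin{proposition}\label{prop:second}
There is a long exact sequence of abelian groups
$$\cdots\to H^n_\Theta(G,\U)\to\HH^n_\Theta(G)\xrightarrow{\ \pi\ }H^{n-1}_\Theta(G,\Pic)\xrightarrow{\ \partial\ }H^{n+1}_\Theta(G,\U)\to\cdots .$$
Its maps are $[u]\mapsto[(u,1)]$, $\pi[(u,L)]=[L]$, and $\partial[L]=[\delta u]^{-1}$, where $u\in C^n(\A)$ is any cochain with $(u)\delta L=1$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:nagata}, $(u,L)\mapsto[L]$ is a surjection $M^n\to C^{n-1}(\Pic)$. It is a map of complexes if the target is given the differential $c\mapsto(\delta c)^{-1}$. Its kernel $M'$ contains the subcomplex $C^\bullet(\U)\times1$, with quotient $C^n(\A/\U)\times C^{n-1}(\A/\U)$ in degree $n$. This quotient is acyclic: a cocycle $(a,b)$ has $a=(\delta b)^{-1}$, so it equals $D(b^{-1},1)$. Hence $M'$ has cohomology $H^\bullet_\Theta(G,\U)$.

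Now take the cohomology sequence of $M'\subseteq M$. Its connecting map sends $[L]$ to the class of $D(u,L)=(\delta u,1)$. Replacing this map by its pointwise inverse preserves exactness.
\end{proof}

\subsection{Comparison with the seven terms sequences.}\label{subsec:comp}

Assume that $\Z\to\Z_w$, $z\mapsto z\otimes1$, is surjective for every $w$. For the empty word, \eqref{eq:adm} says that the two actions of $\Z$ on $P$ agree. When they do, the linearity in \eqref{eq:adm} is automatic for all $w$. So $\bPic_\Z(R)^{(G)}$ consists of the $\Z$-central classes $[P]$ with $P\otimes\Theta_x\otimes P^{-1}\sim\Theta_x$ for all $x$.

This applies to Example \ref{ex:pic}, where $\Z_w=\Z$. There $d^0$ is the action of $G$ on $\Z$ given by $\theta z={}^xz\,\theta$ for $\theta\in\Theta_x$, and the other $d^i$ are identities. Thus $H^n_\Theta(G,T)=H^n(G,T(\Z))$ is ordinary group cohomology.

Suppose moreover that $R$ has local units and $\Theta$ is associative, as in \cite{EG}. By Lemma \ref{lem:sim}, the group $\bPic_0(R)$ of \cite{EG} is $\Pic(\Z)$. The product of $\Scr{C}(\Theta/R)$ is defined there through the bimodules $\Omega_x\otimes\Theta_{x^{-1}}\otimes\Gamma_x$. For $\Omega_x=L_x\otimes_\Z\Theta_x$ and $\Gamma_x=L'_x\otimes_\Z\Theta_x$, this bimodule is $L_xL_x'\otimes_\Z\Theta_x$. The twist map of \cite[Proposition 1.3]{EG} interchanges invertible modules, so the two products agree. Hence so do the groups $\Scr{B}$ and $\overline H^1$.

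A pair $(P,j)$ amounts to isomorphisms $P\otimes\Theta_x\cong\Theta_x\otimes P$ compatible with the products. These make $X=P\otimes\Delta(\Theta)$ an invertible $\Delta(\Theta)$-bimodule containing $P$, with $P\Theta_x=\Theta_xP$. Conversely, such an inclusion $P\subseteq X$ gives back $j$; see the proof of \cite[Proposition 4.5]{EG}. So $\Scr{P}(\Theta/R)$ is the group $\Scr{P}_\Z(\Delta/R)^G$ of \cite{EG}. Lastly, by Lemma \ref{lem:twist}(i), $\partial[L]$ is the class of the associator of a system with components $L_x\otimes_\Z\Theta_x$. This is how the last map of \cite{EG} is defined. Therefore the first seven terms of Theorem \ref{thm:main} form the sequence of \cite[Theorem 4.12]{EG}.

In the setting of \cite{DR}, $R$ is unital and $\Theta_x\Theta_{x^{-1}}=R1_x$ for central idempotents $1_x$. Then
$$\Theta_w\cong e_w\Theta_{|w|},\qquad \Z_w=\Z e_w,\qquad\text{where } e_w=1_{x_1}1_{x_1x_2}\cdots1_{x_1\cdots x_n}.$$
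Our complexes become the partial cochain complexes of \cite{DK}, and the same identifications give the seven terms of \cite{DR}. For $\Theta$ the skew group ring of a commutative ring one obtains the sequence of abelian groups in \cite{AG}. The monoid sequence of \cite{AG}, in which $R$ varies, is of a different kind and is not a special case of ours.

\subsection{The main Theorem.}

\begin{theorem}\label{thm:main}
Let $G$ be any group and $\Theta$ a factor system. In particular, $\Theta$ may come from
\begin{enumerate}
\item[(a)] any symmetrically $G$-graded ring, or
\item[(b)] any homomorphism $G\to\bPic(R)$, where $R$ is a firm ring.
\end{enumerate}
Then there is an infinite exact sequence of groups
\begin{align*}
1&\to H^1_\Theta(G,\U)\xrightarrow{\Scr{S}_1}\Scr{P}(\Theta/R)\xrightarrow{\Scr{S}_2}\bPic_\Z(R)^G\\
&\xrightarrow{\Scr{S}_3}H^2_\Theta(G,\U)\xrightarrow{\Scr{S}_4}\Scr{B}(\Theta/R)\xrightarrow{\Scr{S}_5}\overline H^1_\Theta(G,\Pic)\\
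&\xrightarrow{\Scr{S}_6}H^3_\Theta(G,\U)\xrightarrow{\Scr{S}_7}\HH^3_\Theta(G)\to H^2_\Theta(G,\Pic)\to\cdots\\
&\to H^n_\Theta(G,\U)\to\HH^n_\Theta(G)\to H^{n-1}_\Theta(G,\Pic)\to H^{n+1}_\Theta(G,\U)\to\cdots .
\end{align*}
\end{theorem}
\begin{proof}
Cases (a) and (b) give factor systems by Proposition \ref{prop:sym}, Remark \ref{rem:cover} and Example \ref{ex:pic}. Exactness at the first four terms is Proposition \ref{prop:first}.

Put $N=N(\Theta)$. By \eqref{eq:N} and $\partial\pi=1$, the maps $\pi$ and $\partial$ induce $\Scr{S}_5$ and $\Scr{S}_6$. The map $\Scr{S}_4$ is induced by $H^2_\Theta(G,\U)\to\HH^2_\Theta(G)$. By Proposition \ref{prop:second},
$$\Ker\Scr{S}_5=(N\cdot\Ker\pi)/N=\Img\Scr{S}_4,\qquad \Ker\Scr{S}_6=\Img\pi/\pi(N)=\Img\Scr{S}_5 .$$
Since $\Img\Scr{S}_6=\Img\partial$, the rest of the sequence is that of Proposition \ref{prop:second}.
\end{proof}

In case (b) the sequence does not depend on the choice of the $\F_{x,y}$. Another choice gives $(u,1)*\Theta$ with $u\in C^2(\U)$, and the operation $(u,1)*-$ identifies the two groups $\Scr{C}$ and commutes with every $\kappa_P$ involved.

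The eighth term has the following meaning.

\begin{corollary}
A factor system $\Theta$ is similar to an associative one if and only if $\Scr{S}_7[\omega]=1$ in $\HH^3_\Theta(G)$.
\end{corollary}
\begin{proof}
The equation $(\omega,1)=D(u,L)$ means that $(u)\delta L=1$ and $\delta u=\omega$. By Lemma \ref{lem:twist}(i), this says that $(u,L)*\Theta$ is defined and associative. Now apply Lemma \ref{lem:twist}(ii).
\end{proof}

\section{The possible groups $\Scr{B}(\Theta/R)$.}\label{sec:5}

Let $G$ act on a commutative ring $K$. Write $\Scr{C}(G,K)$ and $\HH^n(G,K)$ for the groups attached to the skew group ring. Let $\Theta$ be a strongly graded ring with $\Z=K$ that induces the given action. Then $\Theta$ has the same cochain complexes as the skew group ring. By \eqref{eq:N}, its sequence is determined, from $H^2$ on, by the subgroup $N(\Theta)$ of $\HH^2(G,K)$. We show that this subgroup is subject to no restriction.

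\begin{theorem}\label{thm:conv}
Let $G$ act on a nonzero commutative ring $K$ whose only idempotents are $0$ and $1$, and let $N$ be any subgroup of $\HH^2(G,K)$. There is a strongly graded ring $\Delta=\bigoplus_x\Theta_x$ such that $R=\Theta_1$ has local units, $\Z\cong K$ equivariantly, and $N(\Theta)=N$. In particular,
$$\Scr{B}(\Theta/R)=\HH^2(G,K)/N,\qquad \overline H^1_\Theta(G,\Pic)=H^1(G,\Pic(K))/\pi(N).$$
\end{theorem}
\begin{proof}
If $G=1$, take $\Delta=K$. Assume $G\neq1$, and let $N'\subseteq\Scr{C}(G,K)$ be the preimage of $N$. For each $c\in\Scr{C}(G,K)$, choose a strongly graded ring $A^c$ with neutral component $K$ that represents $c$.

\emph{The ring.} Let $\Delta$ consist of the matrices indexed by $N'\sqcup G$ with finitely many nonzero entries, subject to the following conditions for $c\in N'$ and $g,h\in G$. The entries in positions $(c,c)$ and $(c,h)$ lie in $A^c$, those in positions $(g,h)$ lie in $K$, and all others are zero. For $a\in A^c_x$ and $k\in K$ put
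$$\deg(ae_{cc})=x,\qquad\deg(ae_{ch})=xh^{-1},\qquad\deg(ke_{gh})=gh^{-1}.$$
This is a grading. It is strong, since each diagonal idempotent $e_v=e_{vv}$ lies in $\Theta_x\Theta_{x^{-1}}$ for every $x$. The finite sums of the $e_v$ are local units for $R$.

The nonzero corners of $R$ are $e_vRe_v=K$ and $e_cRe_h=A^c_h$. So an element of $\Z$ is a family $(k_v)$ in $K$ with $k_ca=ak_h={}^hk_h\,a$ for all $a\in A^c_h$. As $A^c_h$ is faithful, this means $k_c={}^hk_h$ for all $c$ and $h$. Thus $(k_v)\mapsto k_c$ is an isomorphism $\Z\cong K$, independent of $c$. It is equivariant, as one sees in the corner $e_c\Delta e_c=A^c$.

For $d\in\Scr{C}(G,K)=\Scr{C}(\Theta/R)$, let $\Delta^d$ be the ring obtained by twisting $\Delta$ by a cocycle representing $d$. By Lemma \ref{lem:twist}(iv), $e_c\Delta^de_c\cong A^{dc}$. We must show that $\Img\Scr{L}=N'$.

\emph{The inclusion $\Img\Scr{L}\subseteq N'$.} Suppose that $\kappa_P\Delta\cong\Delta^d$ with $P$ central over $\Z$. Let $e$ be the idempotent attached to the neutral element of $N'$. The right module $Q=eP$ is the image of $eR$ under the equivalence $-\otimes P$. So it is finitely generated and projective, with endomorphism ring $K$ acting through $\Z$, and its dual is $P^{-1}e$.

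The off-diagonal part $\mathfrak n$ of $R$ is an ideal with $\mathfrak n^2=0$. We have $Q/Q\mathfrak n=\bigoplus_vL_v$, a finite sum of finitely generated projective modules over the rings $Ke_v$. Projective modules that are isomorphic modulo a nilpotent ideal are isomorphic, so $Q\cong\bigoplus_vL_v\otimes_Ke_vR$. Since $\End_R(Q)=K$ has no nontrivial idempotents, only one $L=L_v$ is nonzero. It is invertible, because $\End_K(L)$ is commutative and $L$ has constant rank. Therefore
$$A^d\cong e\,(\kappa_P\Delta)\,e=Q\otimes\Delta\otimes Q^*\cong L\otimes_Ke_v\Delta e_v\otimes_KL^{-1},$$
by graded ring isomorphisms fixing $K$. If $v\in G$, the last ring is concentrated in the neutral degree, which is impossible as $G\ne1$. So $v=c\in N'$. By Proposition \ref{prop:L}, $d$ and $c$ have the same image in $\HH^2(G,K)$. Hence $d\in N'$.

\emph{The inclusion $N'\subseteq\Img\Scr{L}$.} Let $d\in N'$. Let $\varepsilon$ be the formal sum of the $e_c$, for $c\in N'$, and of $e_1$, for $1\in G$. Then $\Delta\varepsilon\Delta=\Delta$, because $e_h=e_{h1}e_1e_{1h}$. The same holds in $\Delta^d$, with invertible modules as coefficients of $e_{h1}$ and $e_{1h}$.

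The graded ring $T=\varepsilon\Delta\varepsilon$ has $A^c$ in positions $(c,c)$ and $(c,1)$, and $K$ in position $(1,1)$. The ring $\varepsilon\Delta^d\varepsilon$ has the same description with $A^{dc}$ in place of $A^c$. So the permutation $c\mapsto dc$ of $N'$ gives a graded isomorphism $\varepsilon\Delta^d\varepsilon\cong T$, compatible with the actions of $K$. Using it, form
$$X=\Delta^d\varepsilon\otimes_T\varepsilon\Delta,\qquad Y=\Delta\varepsilon\otimes_T\varepsilon\Delta^d .$$
Multiplication gives a graded Morita context with $XY=\Delta^d$ and $YX=\Delta$.

Put $P=X_1$ and $P'=Y_1$. Since the gradings are strong, $X_x=P\Theta_x$ and $Y_x=\Theta_xP'$. Hence $\Delta^d_x=P\Theta_xP'$ and $PP'=R$, and symmetrically $P'P=R$. As $R$ has local units, $P$ is invertible with inverse $P'$. The multiplication $P\otimes\Delta\otimes P'\to\Delta^d$ is a surjective homomorphism of graded rings. If $s$ is in its kernel, then $(PP')s(PP')=0$, so $s=0$. Thus $\kappa_P\Delta\cong\Delta^d$.

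Finally, $P$ is spanned by tensors $\gamma\otimes\theta$ with $\deg\gamma=x$ and $\deg\theta=x^{-1}$, for varying $x$. For $k\in\Z$ we have
$$k\gamma\otimes\theta=\gamma\otimes{}^{x^{-1}}k\,\theta=\gamma\otimes\theta k.$$
So $P$ is central over $\Z$. By Subsection \ref{subsec:comp}, $[P]\in\bPic_\Z(R)^{(G)}$, and $\Scr{L}[P]=d$.
\end{proof}

\begin{corollary}
Let $K/k$ be a finite Galois extension of fields with group $G$, and $N$ a subgroup of $\mathrm{Br}(K/k)$. There is a strongly $G$-graded ring, with centroid $K$ in the neutral degree and inducing the Galois action, for which $\Scr{B}(\Theta/R)\cong\mathrm{Br}(K/k)/N$. If $N$ is finite, it can be chosen to be a finite dimensional unital $k$-algebra.
\end{corollary}
\begin{proof}
Since $\Pic(K)=1$, we have $\Scr{C}(G,K)=\HH^2(G,K)=H^2(G,\U(K))=\mathrm{Br}(K/k)$. Apply Theorem \ref{thm:conv}. The index set $N'\sqcup G$ is finite when $N$ is.
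\end{proof}

Theorem \ref{thm:conv} settles which sequences occur from the fourth term on. We have not determined which groups can occur as the second and third terms.

\end{document}
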